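\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Proj}{Proj}
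\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title{Nef cones in families of Calabi--Yau fivefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in a smooth projective family of Calabi--Yau manifolds of dimension at most five, the nef cone is locally constant over a dense Zariski open set. For this purpose, we classify the small contractions of a Calabi--Yau fivefold that disappear under deformation. Their exceptional loci are disjoint unions of $\PP^2$-bundles over elliptic curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are defined over $\C$. A \emph{Calabi--Yau manifold} is a smooth projective variety $X$ with $\omega_X\simeq\cO_X$ and $H^1(\cO_X)=H^2(\cO_X)=0$. In a smooth family of such manifolds, the nef cones of the fibers can be compared by parallel transport in $H^2$. They agree away from countably many subvarieties of the base, along which the cone becomes smaller.

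\begin{question}\label{q}
Is the nef cone locally constant over a dense Zariski open subset of the base?
\end{question}

For arbitrary projective manifolds the answer is negative, already for surfaces (\cite{Le}). For families of Fano type it is positive, and finite generation is available as a tool (see \cite{CLZ}). A Calabi--Yau manifold may have a nef cone that is not finitely generated, but the cone conjecture of Morrison and Kawamata suggests a positive answer. Some other constructibility statements predicted by that conjecture were proved in \cite{Se}. In dimension three, the variation of the nef cone is understood through the work of Wilson (\cite{Wil}; see also \cite{Sz} and \cite{Lu}). We are not aware of an answer in the literature in any higher dimension. Our main theorem answers Question \ref{q} up to dimension five, without assuming the cone conjecture.

\begin{theorem}\label{main}
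Let $\cX\to S$ be a smooth projective morphism of varieties whose fibers are Calabi--Yau manifolds of dimension $n\le 5$. Then $S$ has a finite stratification by locally closed subvarieties, on each of which the cones $\Nef(X_s)\subset H^2(X_s,\R)$ are invariant under parallel transport.
\end{theorem}

\begin{corollary}\label{open}
In the situation of Theorem \ref{main}, let $D$ be an $\R$-Cartier $\R$-divisor on $\cX$. Then the set of $s\in S$ such that $D|_{X_s}$ is nef is Zariski open.
\end{corollary}

Wilson showed that the nef cone of a Calabi--Yau threefold can jump only in the presence of a surface quasi-ruled over an elliptic curve. In particular, small contractions of threefolds persist under deformation. This fails in higher dimensions (see Example \ref{ex}), and most of our work goes into the following classification.

\begin{theorem}\label{class}
Let $\cX\to C$ be a smooth projective family of Calabi--Yau manifolds of dimension $n\le5$ over a smooth pointed curve $(C,0)$. Let $L$ be a line bundle on $\cX$ that is ample on $X_t$ for $t\neq0$ and nef on $X_0$. Suppose that the contraction of $X_0$ defined by $L$ is small, and let $N$ be a connected component of its exceptional locus. Then one of the following holds.
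\begin{enumerate}
\item $n=4$, and $N\simeq\PP^2$ has normal bundle $\Omega_{\PP^2}$.
\item $n=5$, and $N$ is a $\PP^2$-bundle over an elliptic curve $B$, with normal bundle $\Omega_{N/B}$.
\end{enumerate}
\end{theorem}

The closest earlier result is due to Wierzba and Wi\'sniewski (\cite{WW}), who obtained the description in (1) for small contractions of \emph{symplectic} fourfolds. For $K$-negative contractions with two-dimensional fibers, see \cite{Ka2} and \cite{AW}. We follow \cite{WW} in counting deformations of rational curves to find the normalization of a fiber, and in using a flop to separate its components. The use of the hard Lefschetz theorem to restrict contractions that do not deform goes back to \cite{Wis}.

We have neither a symplectic form nor any positivity of $-K$ at our disposal, and in dimension five we must also exclude degenerate fibers. Both difficulties are handled by one inequality. The graph of the flop carries two relatively nef classes $a$ and $b$, and the class $a^2-ab+b^2$ is primitive on every fiber. We apply the Hodge--Riemann relations of de Cataldo and Migliorini (\cite{dCM2}) to it. In dimension four, this bounds the multiplicity of the base locus of the flop. In dimension five, equality holds on the general fiber, and this forces every fiber to be standard.

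To deduce Theorem \ref{main}, we attach to every jump of the nef cone a Hodge endomorphism of the middle cohomology. It has bounded norm and does not remain Hodge on nearby fibers. The theorem of Cattani, Deligne and Kaplan (\cite{CDK}) then applies. For divisorial contractions the endomorphism comes from a reflection, in the spirit of \cite{Wil}, \cite{Ma} and \cite{Lu}.

\begin{remark}
The bound $n\le5$ is needed only for small contractions. We do not answer Question \ref{q} for $n\ge6$, where fibers of dimension three can occur.
\end{remark}

\section{Preliminaries}\label{prelim}

\subsection{Disappearing contractions}

\begin{definition}
Let $(C,0)$ be a smooth pointed curve with local parameter $t$. A \emph{disappearing contraction of dimension $n$} is a small projective birational morphism $F\colon\cX\to\cZ$ of normal quasi-projective varieties over $C$ such that
\begin{enumerate}
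\item $\cX\to C$ is smooth of relative dimension $n$,
\item $K_\cX$ is numerically $F$-trivial, and
\item the exceptional locus $N$ of $F$ is nonempty and lies in $X:=X_0$.
\end{enumerate}
We write $f\colon X\to Z$ for the central fiber of $F$. We call $F$ \emph{planar} if $\dim N\le n-2$ and all fibers of $F$ have dimension at most two.
\end{definition}

We have $R^iF_*\cO_\cX=0$ for $i>0$, so $Z$ is normal. By the base point free theorem, $K_\cX$ is trivial near every fiber. When studying a fiber $f^{-1}(z)$, we freely replace $\cZ$ by an affine \'etale neighborhood of $z$. We denote the normalization of $N$ by $\nu\colon P\to N$. The following local form of Theorem \ref{class} is proved in Sections \ref{four} and \ref{five}.

\begin{theorem}\label{local}
Let $F$ be a planar disappearing contraction of dimension $n\in\{4,5\}$. Then $N$ is smooth, and the Stein factorization of $N\to Z$ is a $\PP^2$-bundle over a smooth base of dimension $n-4$. The normal bundle of $N$ in $X$ restricts to $\Omega_{\PP^2}$ on every fiber of this bundle.
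\end{theorem}

We recall three facts about rational curves contracted by $F$.
\begin{itemize}
\item[(R1)] They cover $N$ (\cite[Theorem 1]{Ka3}).
\item[(R2)] At a contracted map $\varphi\colon\PP^1\to\cX$, the germ of $\Hom(\PP^1,\cX)$ is defined by $h$ equations in a smooth germ of dimension $h+n+1$, where $h=h^1(\varphi^*T_\cX)$ (\cite[Section II.1]{Ko1}). All nearby maps are contracted. Every component of the germ has dimension at least $n+1$. By Grothendieck's connectedness theorem (\cite[Expos\'e XIII, 2.1]{SGA}), the germ cannot be disconnected by removing a closed subset of dimension less than $n$.
\item[(R3)] Let $Y\subset N$ be a subvariety covered by contracted rational curves, and let $m$ be the dimension of a general fiber of $Y\to f(Y)$. By bend and break, a covering family of minimal degree has dimension at most $\dim Y+m+1$ in $\Hom(\PP^1,Y)$. If $Y$ is a surface contracted to a point and equality holds, then the normalization of $Y$ is $\PP^2$ and the curves are lines (\cite[Theorem 0.2]{CMS}).
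\end{itemize}
Thus $\dim Y+m\ge n$ for every component $Y$ of $N$. If $F$ is planar, it follows that $n\ge4$, that $N$ has pure dimension $n-2$, and that every nontrivial fiber has pure dimension two.

\subsection{The graph of the flop}\label{graph}
Fix an $F$-ample $\Q$-divisor $H$ whose support does not contain $X$. By \cite{BCHM}, the flop
$$\cX^+:=\Proj_\cZ\bigoplus_{j\ge0} F_*\cO_\cX(\lfloor-jH\rfloor)$$
exists. The strict transform $H^+$ of $-H$ is ample over $\cZ$. Let $f^+\colon X^+\to Z$ be the central fiber. The pair $(\cX^+,X^+)$ is crepant to $(\cX,X)$, hence plt. Therefore $X^+$ is normal and $f^+$ is crepant.

For the rest of this section, let $F$ be planar of dimension $4$ or $5$. Then $Z$ is terminal, so $f^+$ is small and $X^+$ is terminal. In particular, $X^+$ is smooth in codimension two. The fibers of $f^+$ also have dimension at most two. Indeed, otherwise $n=5$, and blowing up a three-dimensional component of a fiber gives a divisor of log discrepancy two whose center on $X$ has codimension at least three. This is impossible.

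Let $\Gamma$ be the normalized graph of $X\dashrightarrow X^+$, with projections $p\colon\Gamma\to X$ and $q\colon\Gamma\to X^+$. We put
$$a:=p^*H,\qquad b:=q^*H^+,\qquad I:=-(a+b),\qquad \alpha:=\tfrac13(a^2-ab+b^2).$$
The divisor $a+b$ is exceptional and ample over $Z$. Hence $I$ is effective with support $p^{-1}(N)$, by the negativity lemma. In the rational cohomology of a fiber $\Gamma_z$ we have $a^3=b^3=0$, and so
\begin{equation}\label{alpha}
(a+b)\alpha=0,\qquad \alpha=a^2+\tfrac13I(2a-b),\qquad \alpha^2=\tfrac13a^2b^2.
\end{equation}

Wherever the conclusion of Theorem \ref{local} holds, $X^+$ is the Mukai flop of $X$. That is, $\Gamma$ is the blow-up of $N$, the exceptional divisor is a bundle of flag threefolds, and $q$ contracts its second ruling to give a smooth variety. If $H$ has degree one on lines, then $I$ is the exceptional divisor. In that case $a$ and $b$ restrict to the two hyperplane classes of each flag threefold, and $\alpha$ restricts to zero.

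\begin{lemma}\label{normal}
Suppose that the support of $I$ is a prime divisor $I_1$, with normalization $J$. If $(J,\Diff_J(0))$ is klt, then $N$ is normal.
\end{lemma}

\begin{proof}
The divisor $I_1$ is $\Q$-Cartier, and $K_\Gamma=p^*K_X+kI_1$ for some $k>0$. By inversion of adjunction, $(\Gamma,I_1)$ is plt and $I_1$ is normal (\cite[Theorems 4.9 and 4.16]{Ko2}). Since $-I_1-K_\Gamma$ is $p$-ample, we have $R^1p_*\cO_\Gamma(-I_1)=0$. Thus $\cO_X\to p_*\cO_{I_1}$ is surjective. This map factors through $\cO_N\subset\nu_*\cO_P\subset p_*\cO_{I_1}$, so $\cO_N=\nu_*\cO_P$.
\end{proof}

\subsection{A local Hodge--Riemann inequality}

\begin{lemma}\label{HR}
Let $g\colon Y\to Z$ be a projective morphism of quasi-projective varieties with $\dim Y=4$, and let $z\in Z$. Let $\eta$ be a $g$-ample class, and let $\alpha\in H^4(Y,\Q)$ be a quadratic polynomial in first Chern classes of line bundles. Suppose that $\eta\alpha$ vanishes on $Y_z$, and that $\alpha|_{Y_z}$ is the image of a class $\zeta\in H^4_{Y_z}(Y,\Q)$. Then $\zeta\cdot\alpha\cdot[Y]\ge0$. If equality holds, then $\alpha\cdot T=0$ for every surface $T\subset Y_z$.
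\end{lemma}

\begin{proof}
We may compactify $g$. We use the Refined Intersection Form Theorem and the Generalized Grauert Contractibility Criterion of \cite[Section 2.1]{dCM2}, which hold for intersection cohomology by \cite[Section 2.3]{dCM2}. They concern the natural map from $IH^4_{Y_z}(Y)$ to the degree four intersection cohomology of a small neighborhood of $Y_z$. Its image is the perversity zero summand of $Rg_*IC_Y$ supported at $z$, and it is a pure Hodge structure of weight four. The intersection form descends to this image, where it is positive definite on real $\eta$-primitive classes of type $(2,2)$.

The image of $\zeta$ is the image of $\alpha$, which has type $(2,2)$ and is killed by $\eta$. This gives the inequality. If equality holds, the image of $\alpha$ is zero. Pull-back to a resolution of $Y$ factors through intersection cohomology, so $\alpha$ vanishes on the fiber of the resolution over $z$. Hence $\alpha\cdot T=0$.
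\end{proof}

\subsection{Reduction to irreducible fibers}

\begin{lemma}\label{reduce}
Fix $n\in\{4,5\}$. Suppose that the following hold for every planar disappearing contraction of dimension $n$.
\begin{itemize}
\item[(A)] The Stein factorization of $P\to Z$ is a $\PP^2$-bundle over a smooth base. The map $\nu$ is an isomorphism outside a closed set $\Sigma\subset N$ that has dimension at most one and lies in finitely many fibers of $f$.
\item[(B)] The conclusion of Theorem \ref{local} holds near every irreducible fiber.
\end{itemize}
Then Theorem \ref{local} holds in dimension $n$.
\end{lemma}

\begin{proof}
Let $\Phi$ be a nontrivial fiber with its reduced structure. By (A), its normalization $\Phi^\nu$ is a disjoint union of planes. We have to show that $\Phi$ is irreducible. If not, it has two components $M_1\neq M_2$ that meet.

First, we show that $M_1\cap M_2$ is finite. Suppose that it contains an irreducible curve $\gamma$, and choose irreducible curves $\gamma_i\subset M_i^\nu$ over $\gamma$. We denote their normalizations by tildes. Since $R^2f_*\cO_X=0$ and the fibers have dimension at most two, $H^2(\cO_\Phi)=0$. Hence $H^1(\cO_{\Phi^\nu}/\cO_\Phi)=0$. The natural map
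$$\cO_{\Phi^\nu}/\cO_\Phi\longrightarrow(\cO_{\tilde\gamma_1}\oplus\cO_{\tilde\gamma_2})/\cO_{\tilde\gamma}$$
is a generically surjective map of sheaves with one-dimensional support. So $H^1$ of its target vanishes too. Thus $g(\tilde\gamma)\ge g(\tilde\gamma_1)+g(\tilde\gamma_2)\ge2g(\tilde\gamma)$, and all three curves are rational.

Let $\varphi_i\colon\tilde\gamma_i\simeq\PP^1\to\cX$ be the induced map. The germ of $\Hom(\PP^1,P)$ at $\tilde\gamma_i\to P$ is smooth. Let $G_i$ be its image in $\Hom(\PP^1,\cX)$. The members of $G_i$ with image in $\Sigma$ are reparametrizations of $\varphi_i$, so they form a set of dimension three. Any other member lifts uniquely to $P$, together with all of its one-parameter deformations, and so it has a neighborhood contained in $G_i$. Therefore $G_i$ is a component of the germ of $\Hom(\PP^1,\cX)$ at $\varphi_i$, and it meets the other components in dimension at most three. By (R2), it is the whole germ. In particular, $\varphi_i$ is birational onto $\gamma$, because multiple covers of $\gamma$ move in families of dimension at least five. We may then assume that $\varphi_1=\varphi_2$, so that $G_1=G_2$. This is absurd, since the members of $G_i$ with image in $\Phi$ sweep out a dense subset of $M_i$.

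Next, we contract $M_1$ alone. By the above, there is a line bundle on $\Phi$ that is trivial on $M_1$ and ample on the other components. As $R^2F_*\cO_\cX=0$, its first Chern class comes from a line bundle on an analytic neighborhood of $\Phi$. By Artin approximation, it comes from a line bundle on $\cX$ after an \'etale localization of $\cZ$. The base point free theorem gives a planar disappearing contraction $F_1$ over $\cZ$ that has $M_1$ as a fiber and contracts no other curve of $\Phi$. By (B), the flop of $F_1$ induces a Mukai flop on $X$. Hence the flopped family $\cX^+\to\cZ$ is again a planar disappearing contraction.

Let $M_2'$ be the strict transform of $M_2$ in the graph of this Mukai flop. It meets the exceptional divisor in a curve, which is contracted by $p$. The map $q$ is finite on $M_2'$. Thus $q(M_2')$ is a component of a fiber of $X^+\to Z$ whose normalization has a nontrivial birational morphism to $\PP^2$. This contradicts (A).
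\end{proof}

\section{Contractions of fourfolds}\label{four}

In this section, we prove Theorem \ref{local} for $n=4$. Condition (A) of Lemma \ref{reduce} follows from (R2) and (R3). We may therefore assume that $N$ is an irreducible surface $M$ contracted to a point $z$, with normalization $\nu\colon\PP^2\to M$.

We scale $H$ to have degree one on lines. Every rational curve in $M$ has integral degree, since by (R2) it deforms to a curve that is not contained in the non-normal locus. The integer $\mu:=M\cdot M$ is positive by the Contractibility Criterion of \cite[Section 2.1]{dCM2}.

As $f$ is semismall, $Rf_*\Q_X[4]$ is perverse. Saito's theory (\cite[2.3.7]{Sa}) then gives the local Nakano vanishing $R^jf_*\Omega_X^i=0$ for $i+j>4$. In particular $R^2f_*T_X=0$. Since $R^2f_*$ is right exact, we obtain
\begin{equation}\label{nakano}
H^2(\PP^2,\nu^*T_X)=0.
\end{equation}

Let $E_0$ be the divisor obtained by blowing up the generic point of $M$. It is the only divisor over $X$ with center in $M$ and log discrepancy two.

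\subsection{The multiplicity of the flop}

\begin{claim}\label{bound}
The fiber $M^+$ of $f^+$ over $z$ is an irreducible surface, and $E_0$ is also obtained by blowing up its generic point. Moreover, the number $e:=I\cdot a^2b$ satisfies $e=I\cdot ab^2$ and $e\mu\le3$.
\end{claim}

\begin{proof}
Define $a$ and $b$ in the same way on the normalized graph of $\cX\dashrightarrow\cX^+$. The fiber of this graph over $z$ is the support of the divisor $E:=-(a+b)$. Its components $E_j$ are fourfolds finite over $M\times M^+$, so $M^+$ has pure dimension two. Blowing up the generic point of a component of $M^+$ gives a divisor of log discrepancy two, which must be $E_0$. This proves the first assertion.

Write $\dv(t)=\Gamma'+\sum k_jE_j$, where the normalization of $\Gamma'$ is $\Gamma$. For $c=a^2b$ and for $c=ab^2$, we have
$$0=E\cdot c\cdot\dv(t)=I\cdot c-\sum k_jE_j\cdot a^2b^2.$$
Hence $I\cdot a^2b=I\cdot ab^2$.

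We have $p_*I=0$ and $p_*(I^2)=-e[M]$. By \eqref{alpha}, the class
$$\zeta:=\tfrac1\mu\, p^*[M]+\tfrac13I(2a-b)\in H^4_{\Gamma_z}(\Gamma,\Q)$$
restricts to $\alpha$ on $\Gamma_z$. Since $\alpha=a^2+aI+\frac13I^2$, we get $p^*[M]\cdot\alpha=1-e\mu/3$. Also, $I(2a-b)\alpha=I\cdot(ab^2-a^2b)=0$. Lemma \ref{HR} now gives $0\le\zeta\cdot\alpha=1/\mu-e/3$.
\end{proof}

\begin{claim}\label{weighted}
The number $k:=e$ is an integer, $I=kI_1$ for a prime divisor $I_1$, and $(H^+)^2\cdot M^+=1$. Over general points of both $M$ and $M^+$, the variety $\Gamma$ is transversally the weighted blow-up of a smooth surface with weights $(k,1)$.
\end{claim}

\begin{proof}
Restrict to a general surface germ in $X$ transversal to $M$, and resolve the map to $\Gamma$ by blowing up points. The pull-back of $I$ is $\sum m_iE_i^*$, where the $E_i^*$ are the total transforms of the exceptional curves. Since $-I$ is relatively nef, the proximity inequalities hold: each $m_i$ is at least the sum of the $m_j$ at the points proximate to the $i$-th point. We have $e=\sum m_i^2$ and $0\le m_i\le m_0=\ord_{E_0}I$.

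Do the same on a general surface germ in $X^+$ transversal to $M^+$. By Claim \ref{bound}, the first multiplicity is again $m_0$. Let $c_i^+$ be the order of the maximal ideal along the exceptional curve $E_i^+$. Then
$$m_0=-I\cdot\sum c_i^+E_i^+=\sum c_i^+\,(a\cdot E_i^+).$$
The curves $E_i^+$ are rational, so $m_0$ is a positive integer. As $m_0^2\le e\le3$, we get $m_0=1$. Thus exactly one $E_i^+$ survives on $\Gamma$, and it has $c_i^+=a\cdot E_i^+=1$. It is therefore the exceptional curve of a weighted blow-up with weights $(k,1)$, for some integer $k\ge1$. So exactly one component $I_1$ of $I$ dominates $M^+$, and both its coefficient and its discrepancy equal $k$. With $\delta:=(H^+)^2\cdot M^+$, we find $e=I\cdot ab^2=k\delta$.

The center of $E_0$ on $\Gamma$ lies in $I_1$, so $I_1$ dominates $M$. Return to the surface transversal to $M$, and consider the sequence of points blown up to extract $I_1$. Let $c_i\ge1$ be the values of $\ord_{I_1}$ on their maximal ideals. The discrepancy is $\sum c_i=k$, and the coefficient in $I$ is $\sum c_im_i=k$. Hence $m_i=1$ at all these points. By the proximity inequalities, none of them is a satellite point. So all $c_i$ equal one, and there are $k$ points. It follows that $e\ge k$, that is, $\delta\ge1$.

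Since $X$ is smooth, $p^*[M]$ is an integral cycle class supported on $\Gamma_z$. Its push-forward to $X^+$ is $\lambda[M^+]$ for an integer $\lambda$, and
$$\lambda\delta=p^*[M]\cdot b^2=1-e\mu=1-k\delta\mu.$$
Thus $1/\delta$ is an integer. This forces $\delta=1$ and $e=k$. All other $m_i$ vanish, so no other component of $I$ dominates $M$. Every component of $I$ is a threefold finite over $M\times M^+$, so it dominates one of the factors. Hence $I=kI_1$.
\end{proof}

Let $J$ be the normalization of $I_1$, and let $P^+$ be the normalization of $M^+$. The finite map $J\to\PP^2\times P^+$ is birational onto its image. A general fiber of $J\to P^+$ maps onto a line, and a general fiber of $J\to\PP^2$ is an irreducible curve of $b$-degree one. By adjunction,
\begin{equation}\label{adj}
K_J+\Diff_J(0)\equiv(k+1)I_1|_J=-(1+\tfrac1k)(a+b).
\end{equation}

\subsection{The case $k=1$}
The fibers of $J\to P^+$ define a nonconstant rational map $\psi\colon P^+\dashrightarrow(\PP^2)^\vee$. Suppose that it is not dominant. Since a general fiber of $J\to\PP^2$ is irreducible, the image of $\psi$ is then a pencil of lines. The base point of the pencil gives a surface in $I_1$ that dominates $M^+$ and maps to a point of $X$. Both $\Gamma$ and $I_1$ are smooth at its generic point, so blowing it up gives a divisor of log discrepancy three. No such divisor lies over a point of a smooth fourfold. Hence $\psi$ is dominant.

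Let $\gamma$ be a general member of the net defining $\psi$, so that $b\cdot\gamma=b^2=1$ on $P^+$. For Mumford's intersection pairing we have $\gamma^2\ge\deg\psi$, and the inequality is strict if the net has a base point. The Hodge index theorem gives $\gamma^2\le1$. Therefore the net is free, $\deg\psi=1$, and $\gamma\equiv b$ is ample. So $\psi$ is an isomorphism, and $J$ is the flag threefold.

By \eqref{adj}, the different is zero. Lemma \ref{normal} shows that $M\simeq\PP^2$. The variety $\Gamma$ and the blow-up of $M$ have the same unique exceptional divisor, which is anti-ample on both. Hence they coincide. The conormal bundle of $M$ is $p_*\cO_J(1,1)\simeq T_{\PP^2}$, as required.

\subsection{The case $k\ge2$}
We show that this case does not occur. By Claim \ref{weighted}, the center of $E_0$ on $\Gamma$ is a surface $R$ that maps birationally to both $M$ and $M^+$. At a general point of $R$, the variety $\Gamma$ has a transversal $A_{k-1}$ singularity.

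Let $v_1,v_2$ be transversal coordinates of weights $k,1$ at a general point of $M$. The conormal direction $dv_1$ is intrinsic, and it spans a saturated subsheaf $\cO_{\PP^2}(r)\subset\nu^*\Omega_X$. By \eqref{nakano} and Serre duality, $r\le2$.

For $j$ large and divisible, let $s\in H^0(X,-jH)=H^0(X^+,jH^+)$. At a general point of $M$, the section $s$ lies in $(v_1,v_2^k)^j$. So it vanishes to order at least $j$ at every point of $M$. Its term of order $j$ is a section of $\operatorname{Sym}^j(\nu^*\Omega_X)(-j)$ that is generically a multiple of $dv_1^j$. It is therefore a section of $\cO_{\PP^2}(j(r-1))$. The ratio of two such terms is the restriction to $R$ of the ratio of the two sections. Hence these forms define the birational map $\PP^2\dashrightarrow M^+$ given by $R$, followed by the embedding by $|jH^+|$. We conclude that $ab\cdot R\le r-1\le1$.

On the other hand, $a^2\cdot R=b^2\cdot R=1$. By the Hodge index theorem, $a\equiv b$ on the normalization of $R$, so both classes are ample there. Thus $R$ induces an isomorphism $\PP^2\simeq P^+$. The image of $J$ in $\PP^2\times\PP^2$ is a divisor of bidegree $(1,1)$ containing the diagonal. In suitable coordinates, it is the nodal threefold $\{x_0y_1=x_1y_0\}$. This threefold is normal, so it equals $J$.

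By \eqref{adj}, we have $\Diff_J(0)\equiv(1-\frac1k)(a+b)$. The different contains the diagonal $R$ with coefficient $1-\frac1k$, and its other components dominate neither factor. Such a component is a surface $G_\ell=\ell\times\ell$, where $\ell$ is a line through $(0:0:1)$. Since $R+G_\ell\sim a+b$, we get
$$\Diff_J(0)=(1-\tfrac1k)\sum g_\ell\,(R+G_\ell),\qquad g_\ell\ge0,\quad\sum g_\ell=1.$$
Each pair $(J,R+G_\ell)$ is log canonical. Indeed, the blow-up of the node is a log resolution, and its exceptional divisor has log discrepancy one. So $(J,\Diff_J(0))$ is klt, and $M\simeq\PP^2$ by Lemma \ref{normal}.

The normal bundle $\cN$ of $M$ has $c_1=-3$, and $c_2=\mu=1$ because $k\mu\le3$. By Bogomolov's inequality, $\cN$ has a saturated subsheaf $\cO(i)$ with $i\ge-1$. By \eqref{nakano}, we have $H^0(\cN)=H^2(\cN)^\vee=0$, so $i=-1$. Then $c_2(\cN)\ge2$, a contradiction. This proves Theorem \ref{local} for $n=4$.

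\section{Contractions of fivefolds}\label{five}

In this section, we prove Theorem \ref{local} for $n=5$ by checking the two conditions of Lemma \ref{reduce}. Now $W:=f(N)$ is a curve. The preimage of a general hyperplane section of $\cZ$ gives a planar disappearing contraction of dimension four. By Section \ref{four}, the conclusion of Theorem \ref{local} holds over all but finitely many points of $W$. We fix $z\in W$ and assume that it holds over $W\setminus\{z\}$.

Let $\Phi:=f^{-1}(z)$, and let $\pi\colon P\to B$ be the Stein factorization of $P\to W$. Then $B$ is a smooth curve. We denote its points over $z$ by $w_1,\dots,w_r$.

\subsection{The normalization of the exceptional locus}

\begin{claim}\label{bundle}
The map $\pi$ is a $\PP^2$-bundle, and $\nu$ maps the fibers $\pi^{-1}(w_i)$ birationally onto distinct components of $\Phi$.
\end{claim}

\begin{proof}
Over a small analytic neighborhood of $z$, let $N_i$ be the branch of $N$ corresponding to $w_i$. Let $\Phi_i$ be the cycle $\nu_*\pi^*(w_i)$. We move $\Phi_j$ to a nearby fiber and use $c_2(\Omega_{\PP^2})=3$ to obtain
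\begin{equation}\label{three}
N_i\cdot\Phi_j=3\delta_{ij}.
\end{equation}

Let $M$ be a component of $\Phi$, and let $\varphi$ be a very general member of a covering family of rational curves of minimal degree $d$ on $M$. Let $G$ be a component of the germ of $\Hom(\PP^1,\cX)$ at $\varphi$. By (R2), $\dim G\ge6$. By (R3), the fiber of $G\to W$ over $z$ has dimension at most five. So both are equalities. Hence $M$ has normalization $\PP^2$, and $\varphi$ is a line. The other fibers of $G\to W$ are five-dimensional, so they parametrize lines in the nearby fibers of some $N_i$. Therefore $M$ is a component of $\Phi_i$, and $H^2\cdot\Phi_i=d^2=H^2\cdot M$. It follows that $\Phi_i=M$.

Thus every component of $\Phi$ is one of the cycles $\Phi_i$. These cycles are linearly independent by \eqref{three}, so they are exactly the components of $\Phi$. In particular, the fiber of $\pi$ over $w_i$ is irreducible, generically reduced, and birational to $\Phi_i$. It is reduced because $P$ is normal. By flatness, it has the same Hilbert polynomial with respect to $H$ as its normalization $(\PP^2,\cO(d))$. Hence it is $\PP^2$.
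\end{proof}

\begin{claim}\label{immersion}
The map $P\to X$ is an immersion at a general point of each fiber $\pi^{-1}(w_i)$.
\end{claim}

\begin{proof}
The Grothendieck dual of $\Omega_X^2\to\nu_*\Omega_P^2$ is the Gysin map $\nu_*\Omega^1_P\to\Omega^3_X[2]$. Together with pull-back, it gives maps of coherent sheaves on $Z$
$$\omega_B=\pi_*\Omega_P^1\longrightarrow R^2f_*\Omega^3_X\longrightarrow R^2\pi_*\Omega^3_P=\omega_B,$$
where we omit the finite push-forward from $B$ to $Z$. Away from $z$, the composition is multiplication by $3$, by the self-intersection formula. As $\omega_B$ has no torsion, the same holds at $z$. So the second map is surjective.

If the differential of $P\to X$ dropped rank along the whole fiber $\pi^{-1}(w_i)$, then $\nu^*\Omega_X^3\to\Omega^3_P$ would vanish along this fiber. The second map would then factor through $\omega_B(-w_i)$, a contradiction.
\end{proof}

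Claims \ref{bundle} and \ref{immersion} give condition (A).

\subsection{Irreducible fibers}
To prove (B), suppose that $\Phi$ is irreducible, so that $r=1$. We scale $H$ to have degree one on lines. The main point is the following.

\begin{claim}\label{rigid}
The fiber $\Gamma_z$ contains no divisor of $\Gamma$, and $\alpha\cdot T=0$ for every surface $T\subset\Gamma_z$.
\end{claim}

We first deduce (B) from the claim. The divisor $I$ is now prime. Let $J$ and $P^+$ be the normalizations of $I$ and $q(I)$, so that $J\to P\times_BP^+$ is finite. Over $B\setminus\{w_1\}$, the variety $P^+$ is the dual bundle $P^\vee$, and $J$ is the flag bundle.

A surface $T$ in a fiber of $J\to P^+$ would have $\alpha\cdot T=\frac13a^2\cdot T>0$. Hence all fibers of $J\to P^+$ are curves. Their images in $P$ form a family of $1$-cycles of degree one over the normal variety $P^+$. This defines a birational morphism $\psi\colon P^+\to P^\vee$ over $B$ (\cite[I.3.17 and I.3.21]{Ko1}).

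Suppose that $\psi$ contracts a curve $\gamma$ to the point corresponding to a line $\ell$. Then $J$ contains a surface $T$ finite over $\ell\times\gamma$, and $\alpha\cdot T=-\frac13ab\cdot T<0$. This contradicts the claim. Therefore $\psi$ is an isomorphism, and $J$ is the flag bundle of $P$ over all of $B$.

Over the smooth locus of $N$, the variety $\Gamma$ is the blow-up of $N$, because both have the same unique anti-ample exceptional divisor. By (A), the singular locus of $N$ has dimension at most one, so its preimage in $J$ has codimension at least two. Hence $\Diff_J(0)=0$, and $N=P$ by Lemma \ref{normal}. The conormal bundle of $N$ is $p_*\cO_J(a+b)$, which restricts to $T_{\PP^2}$ on every fiber. This proves (B), and with it Theorem \ref{local}.

\begin{proof}[Proof of Claim \ref{rigid}]
By \eqref{three}, the class $\frac13[N]$ restricts to $H^2$ on $\Phi$. So, by \eqref{alpha}, the class
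$$\zeta:=\tfrac13p^*[N]+\tfrac13I(2a-b)\in H^4_{p^{-1}(N)}(\Gamma,\Q)$$
restricts to $\alpha$ on $\Gamma_z$. Choose a regular function $g$ on $Z$ whose restriction to $W$ has an isolated zero at $z$. Over a suitable analytic neighborhood of $z$, the function $g$ maps $p^{-1}(N)$ properly to a disc. Hence the number $\zeta\cdot\alpha\cdot\dv_\Gamma(g-\varepsilon)$ is defined and is independent of small $\varepsilon$. For $\varepsilon\ne0$, this divisor meets $p^{-1}(N)$ in a disjoint union of flag threefolds, on which $\alpha$ vanishes. So the number is zero.

Write $\dv_\Gamma(g)=\sum\lambda_jY_j+\sum\mu_lD_l$ with positive coefficients, where the $D_l$ are all the prime divisors contained in $\Gamma_z$. By \eqref{alpha},
$$0=\sum\lambda_j\,\zeta\cdot\alpha\cdot Y_j+\tfrac13\sum\mu_l\,a^2b^2\cdot D_l.$$
Each term of the first sum is nonnegative, by Lemma \ref{HR} applied to $Y_j\to Z$. Each term of the second sum is positive, since $6a^2b^2\cdot D_l=(a+b)^4\cdot D_l$. Thus there is no $D_l$, and equality holds in Lemma \ref{HR} for every $Y_j$. Every surface in $\Gamma_z$ lies in some $Y_j$, so the claim follows.
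\end{proof}

\section{Periods of disappearing contractions}\label{periods}

In this section, we prove Theorem \ref{class} and show that disappearing contractions are detected by Hodge theory. Let $\cX\to C$ be a smooth projective family of Calabi--Yau manifolds of dimension $n\le5$. Let $L$ be a line bundle that is ample on $X_t$ for $t\ne0$, and nef but not ample on $X=X_0$. By the base point free theorem, $L$ defines a disappearing contraction $F\colon\cX\to\cZ$. We identify the cohomology groups of the fibers over a small disc around $0$, and we choose a generator $\Omega=(\Omega_t)$ of $\omega_{\cX/C}$ there.

The class $L$ satisfies the hard Lefschetz theorem on $X$, because it does so on $X_t$. A subvariety $T$ with $2\dim T-n>\dim f(T)$ would have its class killed by $L^{2\dim T-n}$. Hence there is no such subvariety, and $f$ is semismall. In particular, $F$ is planar whenever $f$ is small. By \cite{dCM1}, the cup product polarizes the $L$-primitive cohomology $H^n_L\subset H^n(X,\Q)$, with the usual signs.

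Put
$$V:=\{x\in H^n(X,\Q)\mid x\cup H^2(X,\Q)=0\}\subset H^n_L.$$
These spaces form a variation of Hodge structure, which is polarized by the cup product and does not depend on $L$. We have $\Omega_t\in V_\C$, since $H^2(X_t)$ has type $(1,1)$. Let $\operatorname{pr}\colon H^n(X,\Q)\to V$ be the orthogonal projection for the cup product.

\begin{proposition}\label{endo}
Suppose that $\rho(X/Z)=1$. Then there is an endomorphism $\tilde u$ of $H^n(X,\Z)$ modulo torsion such that $u:=\operatorname{pr}\circ\,\tilde u|_V$ has the following properties.
\begin{enumerate}
\item At $t=0$, it is a morphism of Hodge structures, and its operator norm for the Hodge metric is at most $3$.
\item We have $u(\Omega_0)=0$, but $u(\Omega_t)$ is not identically zero.
\end{enumerate}
\end{proposition}

\subsection{Small contractions}
Suppose that $f$ is small. We do not need $\rho(X/Z)=1$ in this subsection. By Theorem \ref{local}, a connected component $\iota\colon N\hookrightarrow X$ of the exceptional locus is a $\PP^2$-bundle $\pi\colon N\to B$. Its normal bundle is $\cN\simeq\Omega_{N/B}\otimes\pi^*\Theta$ for a line bundle $\Theta$ on $B$. Hence $H^0(\cN)=0$ and $H^1(\cN)=H^0(B,\Theta)$.

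The subvariety $N$ does not deform to $X_t$, where $L$ is ample. So there is a largest $k\geq1$ such that $N$ lifts to a subscheme $N_k\subset\cX$ flat over $\C[t]/(t^k)$. Let $\cX^\circ$ be the open subset of the blow-up of $N_k$ on which $t^k$ generates the ideal of the exceptional divisor. In local coordinates $(x,y_1,y_2,t)$ with $N_k=\{y_1=y_2=t^k=0\}$, it is given by $y_i=t^ky_i'$. Thus $\cX^\circ\to C$ is smooth, it agrees with $\cX$ for $t\ne0$, and
$$\Omega=t^{2k}\,\Omega^\circ$$
for a nowhere vanishing relative volume form $\Omega^\circ$. The central fiber $X^\circ\to N$ is the $\cN$-torsor of local liftings of $N_k$ to the next order. By the choice of $k$, its class $\tau\in H^0(B,\Theta)$ is nonzero.

If $\tau(w)\ne0$, then the fiber of $X^\circ$ over $w\in B$ is the nontrivial $\Omega_{\PP^2}$-torsor. This is the affine variety
$$A=\{(x,\ell)\in\PP^2\times(\PP^2)^\vee\mid x\notin\ell\}=\mathrm{SL}_3/\mathrm{GL}_2.$$

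\begin{proof}[Proof of Theorem \ref{class}]
By Theorem \ref{local}, it remains to show that $\Theta$ is trivial and $B$ is elliptic when $n=5$. Suppose that $\tau(w)=0$. The fiber of $X^\circ$ over $w$ is then the total space of $\Omega_{\PP^2}$. A line in its zero section moves in a family of dimension at least six in $\Hom(\PP^1,\cX^\circ)$. The deformations have $L$-degree zero, so they lie in fibers of $X^\circ\to B$. The nearby fibers are affine, so the deformations lie over $w$. There they stay in the zero section, and hence they form a family of dimension five. This contradiction shows that $\tau$ has no zeros. So $\Theta\simeq\cO_B$. By adjunction, $\omega_N\simeq\det\cN\simeq\omega_{N/B}$, and therefore $\omega_B$ is trivial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{endo} for small contractions]
Put $\tilde u:=\iota_*\pi^*\pi_*\iota^*$. It is an integral morphism of Hodge structures, it is self-adjoint for the cup product, and it kills $\Omega_0$. Since $\pi_*\iota^*\iota_*\pi^*=3$, we have $\tilde u^2=3\tilde u$. Its image $\iota_*\pi^*H^{n-4}(B)$ lies in $H^n_L$, because $L|_N$ comes from $B$ and $H^{n-2}(B)=0$. Thus $\frac13\tilde u$ is an orthogonal projection of $H^n_L$ for the Hodge metric. This gives (1). For (2), it now suffices to show that $\pi_*\iota^*[\Omega_t]\ne0$ for small $t\neq0$.

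Since $\tau$ has no zeros, $X^\circ\to B$ is the bundle with fiber $A$ associated with $N\to B$. Let $\sigma$ be the Kirillov--Kostant form on $A$. Its class is a nonzero element of $H^2(A)\simeq H^2(\PP^2)$, so $[\sigma^2]\ne0$. As $A$ has no nonconstant units, $\Omega_0^\circ=\beta\wedge\sigma^2$ for a nowhere vanishing holomorphic form $\beta$ of top degree on $B$.

Choose a $C^\infty$ section $s\colon N\to X^\circ$. Then $\pi_*s^*[\Omega_0^\circ]$ is a nonzero multiple of $[\beta]\neq0$. Since $\cX^\circ\to C$ is smooth, $s$ extends to a family of maps $s_t\colon N\to X_t$, and these are homotopic to $\iota$ in $\cX$. Hence
$$\pi_*\iota^*[\Omega_t]=t^{2k}\bigl(\pi_*s^*[\Omega^\circ_0]+o(1)\bigr),$$
which is nonzero for small $t\ne0$.
\end{proof}

\begin{example}\label{ex}
Both cases of Theorem \ref{class} occur. We start from the degeneration of $\PP^2\times\PP^2$ considered in \cite{To}. Let $\xi$ be the tautological class on the bundle of quotients $\PP(\cO\oplus\cO(1)^{\oplus3})$ over $\PP^2$. The section $(t,x_0,x_1,x_2)$ defines a smooth divisor $Y_t\in|\xi|$ with $-K_{Y_t}=3\xi$. For $t\ne0$, we have $Y_t\simeq\PP^2\times\PP^2$ and $\xi$ is ample. On $Y_0=\PP(\cO\oplus T_{\PP^2})$, the class $\xi$ contracts a plane.

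Let $X_t$ be the double cover of $Y_t\times\PP^1$ branched along a general divisor of type $(6\xi,4)$. For small $t$, this is a family of Calabi--Yau fivefolds. The pull-back of $(\xi,1)$ is ample for $t\ne0$. On $X_0$ it contracts $\PP^2\times B$ to $B$, where $B$ is a double cover of $\PP^1$ branched at four points. Double covers of $Y_t$ branched along $6\xi$ give case (1).
\end{example}

\subsection{Divisorial contractions}

\begin{proof}[Proof of Proposition \ref{endo} for divisorial contractions]
The exceptional locus of $f$ is a prime divisor $D$, and $Z$ is $\Q$-factorial. Let $\cX^+$ be the flop from Subsection \ref{graph}. As $f^+$ is crepant and $X$ is smooth, the only divisor that $f^+$ can contract is $D$. If it contracts no divisor, then $X^+=Z$ and $\cX^+=\cZ$. Then $H$ is a pull-back from $\cZ$, which is absurd. So $D$ is the unique exceptional divisor of both $f$ and $f^+$, and $-D$ is relatively ample on both. Hence $X^+\simeq X$ over $Z$, and $\cX^+$ is a second smooth deformation of $X$.

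The identification $X_t=X_t^+$ for $t\neq0$ induces a ring automorphism $\theta$ of $H^*(X,\Z)$. We have $\theta(L)=L$. Also $\theta(H)\ne H$, since $\theta(H)$ is negative on the curves contracted by $f$. The automorphism $\theta$ is given by the limit of the graphs of $X_t=X_t^+$, which is the diagonal plus a cycle supported on $D\times D$. So it is a morphism of Hodge structures with $\theta(\Omega_0)=\Omega_0$, and it restricts to an isometry of $V$. Put $\tilde u:=\theta-1$. We only have to show that $\theta(\Omega_t)\neq\Omega_t$ for some $t$.

Otherwise, the volume forms of $\cX$ and $\cX^+$ have the same periods. The Kuranishi family of $X$ is universal, since $H^0(T_X)=0$, and its base is embedded by the periods of the volume form. So, over a small disc, there is an isomorphism $\cX^+\to\cX$ that is the identity on $X$. It descends to an automorphism $g$ of $\cZ$ over the disc that is the identity on $Z$.

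For $t\ne0$, the automorphism $g$ acts on $H^*(X_t)$ as $\theta^{\pm1}$, so it fixes the ample class $L$. Hence it has finite order on each $X_t$, and therefore on $\cZ$. An automorphism of finite order that fixes both the function $t$ and every point of $Z$ is the identity, as one sees by linearizing at a smooth point of $Z$. Thus $\theta=1$, a contradiction.
\end{proof}

\section{Nef cones in families}

In this section, we prove Theorem \ref{main} and Corollary \ref{open}.

\begin{proof}[Proof of Theorem \ref{main}]
By Noetherian induction, it suffices to find one dense open set on which the nef cone is locally constant. We may assume that $S$ is smooth and connected. The monodromy on $H^2(X_s,\Q)$ is finite, since this is a polarizable variation of type $(1,1)$. After a finite \'etale base change, we may assume that it is trivial. By the global invariant cycle theorem, every rational class in $H^2(X_s)$ then comes from a $\Q$-line bundle on $\cX$.

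Ampleness is a Zariski open condition. Hence the ample cone $\mathcal A$ of a very general fiber contains $\Amp(X_s)$ for every $s$. By semicontinuity, the classes in $\mathcal A$ are big on every fiber.

Suppose that $\Amp(X_s)\ne\mathcal A$. Then the boundary of $\Nef(X_s)$ meets $\mathcal A$. The nef cone of $X_s$ is locally rational polyhedral inside the big cone (\cite[Theorem 5.7]{Ka1}). So there is a line bundle $L$ on $\cX$ whose class lies both in $\mathcal A$ and in the relative interior of a facet of $\Nef(X_s)$. Choose a smooth pointed curve $(C,0)\to(S,s)$ such that $L$ is ample on $X_t$ for $t\ne0$. Proposition \ref{endo} gives a Hodge endomorphism $u$ of $V_s$ of norm at most $3$. The projection $\operatorname{pr}$ is flat, so $u$ lies in a local system of lattices $\Lambda\subset\operatorname{End}(V)$ that depends neither on $s$ nor on $L$.

By \cite[Theorem 1.1]{CDK}, the Hodge classes in $\Lambda$ whose norm is at most a given constant form an algebraic variety finite over $S$. We take a constant that accommodates all the endomorphisms $u$ above. Let $S'\subsetneq S$ be the union of the images of the components that do not dominate $S$. This is a closed subset, and we claim that $s\in S'$.

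If not, then $u$ remains a morphism of Hodge structures at all points near $s$. It therefore preserves the line spanned by $\Omega_t$, on which it acts by one of its finitely many eigenvalues. This eigenvalue depends continuously on $t$ and vanishes at $t=0$. Hence $u(\Omega_t)=0$ for all small $t$, contrary to Proposition \ref{endo}. Thus $\Amp(X_s)=\mathcal A$ for every $s\in S\setminus S'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{open}]
The locus where $D$ is not nef is a countable union of closed subvarieties, by the properness of the components of the relative Hilbert scheme of curves. It is constructible by Theorem \ref{main}. Over $\C$, a set with both properties is closed.
\end{proof}

\end{document}
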